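\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}

\title[Critical sensitivity for the logarithmic Keller--Segel model]{On the critical sensitivity for the parabolic--elliptic logarithmic Keller--Segel model in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the parabolic--elliptic Keller--Segel model with logarithmic sensitivity, the drift of the cells is a non-symmetric average of Motsch--Tadmor type. We prove that, in every smooth bounded domain and for all continuous nonnegative data, the solution is global and bounded if the sensitivity satisfies $\chi\le 18/5$ in dimension $n=3$, or $\chi\le\chi_4$ in dimension $n=4$, where $\chi_4>2$. This covers the whole conjectured range $\chi<n/(n-2)$ and shows that $n/(n-2)$ is not critical in these dimensions. The proof combines a family of weighted divergence identities.
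\end{abstract}
\maketitle

\section{Introduction}
This article concerns the \emph{parabolic--elliptic Keller--Segel model with logarithmic sensitivity}, which describes cells attracted by a signal that they produce themselves. In a bounded domain $\Omega\subset\R^n$ with outer normal $\nu$, the equations are
\begin{equation}\label{eq:KS}
\begin{cases}
\partial_t u=\Delta u-\chi\nabla\cdot(u\,\nabla\log v) & \text{in }\Omega,\\[2pt]
0=\Delta v-v+u & \text{in }\Omega,\\[2pt]
\partial_\nu u=\partial_\nu v=0 & \text{on }\partial\Omega,
\end{cases}
\qquad u(0)=u_0.
\end{equation}
Here $u$ is the density of the cells, $v$ is the concentration of the signal, and $\chi>0$ is the \emph{sensitivity}.

The logarithmic law, used by Keller and Segel in \cite{KS71}, expresses that cells respond to relative changes of the signal. If $G$ is the Neumann Green function of $1-\Delta$, the drift can be written as
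\begin{equation}\label{eq:weights}
\nabla\log v(x)=\int_\Omega a^u(x,y)\,\nabla_x\log G(x,y)\,u(y)\dd y,
\qquad
a^u(x,y):=\frac{G(x,y)}{\int_\Omega G(x,z)u(z)\dd z}.
\end{equation}
These are the normalized \emph{interaction weights} of the flocking model of Motsch and Tadmor \cite{MT11}, with influence function $G$.

The normalization has two effects. The weights are not symmetric, and the free energy of the classical Keller--Segel system has no known counterpart. Moreover, \eqref{eq:KS} is invariant under multiplication of $(u,v)$ by a constant, so that small mass is of no help. The basic question is thus for which $\chi$ all solutions are global and bounded.

For $n=2$ this is the case for every $\chi$, by a theorem of Fujie and Senba \cite{FS16}. For $n\ge3$, Nagai and Senba \cite{NS98} showed that radial solutions are global if $\chi<2/(n-2)$ and can blow up if $\chi>2n/(n-2)$. Without symmetry, global existence and boundedness hold for $\chi<2/n$, see Biler \cite{Biler99} and Fujie, Winkler and Yokota \cite{FWY15}. To our knowledge, the best available range is a small enlargement of this one, due to Kurt \cite{Kurt25}. Eventual smoothness of weak solutions in dimensions three and four was studied in \cite{AKL19}. For the doubly parabolic system we refer to \cite{W11,AKL21,Le25}.

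The critical sensitivity of \eqref{eq:KS} is unknown (see the discussions in \cite{Black20,Jiang20,Le25}), and the natural candidate has been
\[
\chi=\frac n{n-2}.
\]
Fujie and Senba \cite{FS18} obtained boundedness below this value in a singularly perturbed regime of the doubly parabolic system, and conjectured that it is critical for the logarithmic sensitivity; see the account in \cite{LC26}. The same value appears in the theory of generalized solutions of Lankeit and Winkler \cite{LW17}. For \eqref{eq:KS}, Black \cite{Black20} constructed global generalized solutions for $\chi<n/(n-2)$, leaving their regularity open.

Our first result draws on an idea of Kldiashvili, Rossi and Trussardi \cite{KRT26}. They noticed that Motsch--Tadmor weights are reversible with respect to a time-dependent distribution given by their own denominators, and that estimates weighted by this distribution recover the dissipation which the asymmetry hides. For \eqref{eq:weights} the reversible measure is proportional to $uv\dd x$, and detailed balance takes the form of a pointwise divergence identity. In Proposition \ref{prop:cons} we show that the total mass of $uv\dd x$ is a Lyapunov functional on convex domains, under an explicit condition on $\chi$. The same functional has been used for chemotaxis with local sensing, see \cite{Jiang20}. The inequality that we need for it is of the kind found in \cite{GS81,BE85}.

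The main result, Theorem \ref{thm:main}, gives global boundedness for $\chi\le18/5$ if $n=3$, and for $\chi$ up to a constant larger than $2$ if $n=4$. For the system \eqref{eq:KS} in these dimensions, the boundedness part of the conjecture is therefore true and its sharpness part is false. The ranges are new also for radial solutions.

To prove the theorem, we write the equations for $v$ and for the drift in divergence form, and we test the resulting identities with several weights. One of these tests is the one behind the bound $2/n$. Another is a weighted Bochner identity, close to that used by Kurt and Shen \cite{KuSh21}. Reducing a combination of integrations by parts to the positivity of a polynomial is also a known strategy, see J\"ungel and Matthes \cite{JM06}. The new point is to use weights that are polynomials in the scale-invariant ratio $\sqrt{uv}/|\nabla v|$, and to combine all the identities pointwise, before any use of H\"older's inequality.

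Some questions are not answered here. We do not find the exact critical sensitivity, our boundedness theorem does not cover $n\ge5$, and we make no claim about the doubly parabolic system.

Section \ref{sec2} recalls the standard facts that we use and states the results. Section \ref{sec3} derives the detailed-balance identities and proves Proposition \ref{prop:cons}. Section \ref{sec4} is devoted to Theorem \ref{thm:main}. The two polynomial inequalities on which it relies are verified in Appendix \ref{sec:app}.

\section{Setting and main results}\label{sec2}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with smooth boundary, and
\begin{equation}\label{eq:data}
u_0\in C(\overline\Omega),\qquad u_0\ge0,\qquad m:=\int_\Omega u_0>0.
\end{equation}
We set $\bar u:=m/|\Omega|$, we write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and we denote by $\lambda>0$ the first nonzero Neumann eigenvalue of $-\Delta$.

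By \cite{FWY15}, problem \eqref{eq:KS} has a unique classical solution on a maximal interval $[0,T)$, with
\[
u\in C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T)),
\]
and $\|u(t)\|_\infty$ is unbounded on $[0,T)$ if $T<\infty$. Moreover, there is $c_\Omega>0$, depending only on $\Omega$, such that
\begin{equation}\label{in:lower}
\int_\Omega u(t)=\int_\Omega v(t)=m,\qquad v\ge c_\Omega\,m .
\end{equation}
For $t\in(0,T)$, the strong maximum principle gives $u(t)>0$ on $\overline\Omega$, and Schauder theory gives $v(t)\in C^3(\overline\Omega)$.

We use two more known facts. By \cite[Lemma 4.2]{MS14}, there is $\kappa\ge0$, depending only on $\Omega$, such that
\begin{equation}\label{in:bdry}
\partial_\nu|\nabla w|^2\le2\kappa|\nabla w|^2\quad\text{on }\partial\Omega,
\qquad\text{for all }w\in C^2(\overline\Omega)\text{ with }\partial_\nu w=0.
\end{equation}
If $\Omega$ is convex, one can take $\kappa=0$. Next, let $k:=n+1$. The Neumann heat semigroup satisfies
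\[
\|\ee^{t\Delta}w\|_\infty\le C\ee^{-\lambda t}\|w\|_\infty,
\qquad
\|\ee^{t\Delta}\nabla\cdot f\|_\infty\le C\bigl(1+t^{-\frac12-\frac n{2k}}\bigr)\ee^{-\lambda t}\|f\|_k
\]
for $w\in L^\infty(\Omega)$ with zero mean and for $C^1$ vector fields $f$ tangent to $\partial\Omega$, see \cite[Lemma 1.3]{W10} and \cite[Lemma 2.1]{Cao15}. By Duhamel's formula,
\begin{equation}\label{in:duhamel}
\|u(t)-\bar u\|_\infty\le C\ee^{-\lambda t}\|u_0\|_\infty
+C\chi\int_0^t\bigl(1+\tau^{-\frac12-\frac n{2k}}\bigr)\ee^{-\lambda\tau}\,\|(u\nabla\log v)(t-\tau)\|_k\dd\tau .
\end{equation}
The singularity at $\tau=0$ is integrable because $k>n$.

Following \cite{KRT26}, we introduce
\begin{equation}\label{def:pi}
\pi^u(t,x):=\frac{v(t,x)}{Z(t)},\qquad Z(t):=\int_\Omega uv=\iint_{\Omega\times\Omega}G(x,y)\,u(t,x)\,u(t,y)\dd x\dd y .
\end{equation}
The weights $a^u$ are reversible with respect to $\pi^u$ (see Section \ref{sec3}). Our first result describes the evolution of the normalizing constant $Z$.

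\begin{proposition}[Relaxation on convex domains]\label{prop:cons}
Let $\Omega$ be convex, assume \eqref{eq:data}, and suppose that
\begin{equation}\label{def:eta}
\eta:=\frac{\lambda}{1+\lambda}\Bigl[1-\chi+\lambda\Bigl(1-\frac\chi{\chi^*}\Bigr)\Bigr]>0,
\qquad\text{where }\chi^*:=\frac{n(n+2)}{(n-1)^2}.
\end{equation}
Then $Z$ is non-increasing and, for $t\in[0,T)$,
\[
Z(t)-|\Omega|\bar u^2=\|v(t)-\bar u\|_{H^1}^2\le\ee^{-2\eta t}\,\|v(0)-\bar u\|_{H^1}^2 .
\]
\end{proposition}

Condition \eqref{def:eta} always holds for $\chi\le1$, and it holds for any given $\chi<\chi^*$ if $\lambda$ is large enough. However, for $n\ge3$ a bound on $v$ in $H^1$ does not exclude blow-up. The quantity that is critical under parabolic scaling is $\|u\|_{n/2}$. The next theorem is obtained by controlling it, and needs neither convexity nor a condition on $\lambda$.

\begin{theorem}[Global boundedness]\label{thm:main}
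Let $\chi_3:=18/5$. There is an absolute constant $\chi_4>2$ for which the following holds. Let $n\in\{3,4\}$ and
\[
0<\chi\le\chi_n,
\]
and assume \eqref{eq:data}. Then the classical solution of \eqref{eq:KS} is global, and $\sup_{t\ge0}\|u(t)\|_\infty<\infty$. Moreover, there is a constant $C$, depending only on $\Omega$, such that
\begin{equation}\label{in:absorb}
\limsup_{t\to\infty}\|u(t)\|_\infty\le C\,m .
\end{equation}
\end{theorem}

We record two consequences. The first one upgrades Proposition \ref{prop:cons} to uniform convergence of the density.

\begin{corollary}[Exponential stabilization]\label{cor1}
Under the assumptions of both Proposition \ref{prop:cons} and Theorem \ref{thm:main}, there is $C>0$, depending on $\Omega$, $\chi$ and $u_0$, such that
\[
\|u(t)-\bar u\|_\infty\le C\,\ee^{-\frac{2\eta}{n+1}t},\qquad t\ge0 .
\]
\end{corollary}

\begin{proof}
Since $u$ is bounded, so is $\nabla v$, by elliptic regularity. By \eqref{in:lower}, interpolation and Proposition \ref{prop:cons},
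\[
\|u\nabla\log v\|_k\le C\|\nabla v\|_2^{2/k}\le C\ee^{-2\eta t/k}.
\]
As $2\eta/k<\lambda$, the claim follows from \eqref{in:duhamel}.
\end{proof}

The second one concerns the critical sensitivity $\chi_c(n)$. This is the supremum of the numbers $\chi_0$ such that, for all $\chi\le\chi_0$, all smooth bounded domains of $\R^n$ and all data \eqref{eq:data}, the solution is global and bounded. The lower bounds below come from Theorem \ref{thm:main}. The upper bounds come from \cite{NS98}, where radial solutions that blow up in finite time are constructed in a ball for every $\chi>2n/(n-2)$.

\begin{corollary}
It holds that
\[
\frac{18}5\le\chi_c(3)\le6,\qquad 2<\chi_c(4)\le4 .
\]
In particular, $\chi_c(n)>n/(n-2)$ for $n=3$ and $n=4$.
\end{corollary}

\section{Reversibility and relaxation: proof of Proposition \ref{prop:cons}}\label{sec3}
From now on, at a fixed time $t\in(0,T)$, we write
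\[
A:=\nabla\log u,\qquad b:=\nabla\log v,\qquad\beta:=|b|,\qquad M:=\nabla^2\log v,\qquad W:=\frac uv .
\]

\begin{lemma}\label{lem:rev}
The following statements hold.
\begin{enumerate}
\item The weights $a^u$ are reversible with respect to $\pi^u$. That is,
\[
\int_\Omega a^u(x,y)u(y)\dd y=\int_\Omega\pi^uu=1,\qquad\pi^u(x)\,a^u(x,y)=\pi^u(y)\,a^u(y,x).
\]
\item Let $f\in C(\overline\Omega)$ and $g\in C^2(\overline\Omega)$ satisfy $(1-\Delta)(vg)=uf$ in $\Omega$. Then
\begin{equation}\label{eq:detbal}
uv\,(g-f)=\nabla\cdot(v^2\nabla g).
\end{equation}
\item In $\Omega$ we have
\begin{equation}\label{eq:two}
\tr M=1-W-\beta^2,\qquad\nabla\cdot(v^2\nabla b_i)=uv\,(b_i-A_i),\quad i=1,\dots,n,
\end{equation}
and on $\partial\Omega$ we have $b\cdot\nu=0$ and $Mb\cdot\nu\le\kappa\beta^2$.
\end{enumerate}
\end{lemma}

The hypothesis of the second item is satisfied when $f$ is smooth and $g$ is its Motsch--Tadmor average, $g(x)=\int a^u(x,y)f(y)u(y)\dd y$. Hence \eqref{eq:detbal} is the local form of detailed balance: the alignment term $g-f$, multiplied by the reversible density $uv$, is a symmetric operator in divergence form. The second identity in \eqref{eq:two} says that, up to boundary conditions, the drift $b$ is the average of $A$.

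\begin{proof}
The first item follows from $\pi^u(x)a^u(x,y)=G(x,y)/Z$ and the symmetry of $G$. For the second, set $w:=vg$. Then
\[
\nabla\cdot(v^2\nabla g)=v\Delta w-w\Delta v=v(w-uf)-w(v-u)=uv\,(g-f).
\]
The choice $(f,g)=(1/u,1/v)$ gives back $-\Delta v=u-v$, which is the first identity in \eqref{eq:two} because $\tr M=\Delta v/v-\beta^2$. The choice $(f,g)=(A_i,b_i)$ is admissible since $(1-\Delta)\partial_iv=\partial_iu$, and it gives the second identity. Finally, $\log v$ satisfies the Neumann condition and $Mb=\frac12\nabla\beta^2$, so the boundary inequality is \eqref{in:bdry}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
The equation for $v$ gives $Z=\int_\Omega(|\nabla v|^2+v^2)$. By \eqref{in:lower}, this is the stated formula for $Z-|\Omega|\bar u^2$. Set
\[
I:=-\int_\Omega\frac{|\nabla v|^2}{v}\,\Delta v,\qquad J:=\int_\Omega\frac{|\nabla v|^4}{v^2}.
\]
By the symmetry of $G$, and substituting $u=v-\Delta v$,
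\begin{equation}\label{eq:Zdot}
\begin{aligned}
\frac12Z'=\int_\Omega v\,\partial_tu
&=-\int_\Omega\nabla u\cdot\nabla v+\chi\int_\Omega\frac uv|\nabla v|^2\\
&=-\|\Delta v\|_2^2+(\chi-1)\|\nabla v\|_2^2+\chi I .
\end{aligned}
\end{equation}
Let $H$ be the trace-free part of $\nabla^2v$. An integration by parts in $I$ shows that
\[
\frac{n+2}n\,I=2\int_\Omega\frac{H\nabla v\cdot\nabla v}v-J .
\]
As $H$ is trace-free, $|H\nabla v\cdot\nabla v|\le\sqrt{(n-1)/n}\,|H||\nabla v|^2$. Bochner's formula and \eqref{in:bdry} with $\kappa=0$ give $\|\nabla^2v\|_2\le\|\Delta v\|_2$, that is, $\|H\|_2^2\le\frac{n-1}n\|\Delta v\|_2^2$. Therefore
\[
\frac{n+2}n\,I\le2\,\frac{n-1}n\,\|\Delta v\|_2\sqrt J-J\le\Bigl(\frac{n-1}n\Bigr)^2\|\Delta v\|_2^2,
\]
which means $I\le\|\Delta v\|_2^2/\chi^*$. Since $\chi^*>1$, condition \eqref{def:eta} forces $\chi<\chi^*$. We can thus use in \eqref{eq:Zdot} the inequalities
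\[
\|\Delta v\|_2^2\ge\lambda\|\nabla v\|_2^2,\qquad\|\nabla v\|_2^2\ge\frac\lambda{1+\lambda}\|v-\bar u\|_{H^1}^2 .
\]
We obtain $Z'\le-2\eta\,(Z-|\Omega|\bar u^2)$, and Gr\"onwall's lemma ends the proof.
\end{proof}

\section{Global boundedness: proof of Theorem \ref{thm:main}}\label{sec4}
Let $n\in\{3,4\}$ and $p:=n/2$. In this section, $C$ denotes constants that depend only on $\Omega$. Testing the first equation of \eqref{eq:KS} with $u^{p-1}$, we find
\begin{equation}\label{eq:Lp}
\frac1{p(p-1)}\frac{\mathrm d}{\mathrm dt}\int_\Omega u^p=-\int_\Omega\mathcal D,\qquad\mathcal D:=u^p\bigl(|A|^2-\chi A\cdot b\bigr).
\end{equation}
The function $\mathcal D$ has no sign. We will construct a vector field $F$ such that $\mathcal D+\nabla\cdot F$ is pointwise coercive, up to a multiple of $v^p$.

We use the abbreviations
\[
s:=W+\beta^2,\qquad q:=W+\tfrac12\beta^2 .
\]
At the points where $\beta>0$, we also set
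\[
e:=\frac b\beta,\qquad\mu:=Me\cdot e,\qquad\omega^2:=|Me|^2-\mu^2\ge0,\qquad h:=\mu+s .
\]
Notice that $\nabla\beta=Me$ and that, by \eqref{eq:two},
\begin{equation}\label{eq:rel}
\tr M=1-s,\qquad\tr M-\mu=1-h,\qquad\beta^2+2\mu=2(h-q).
\end{equation}

\subsection{Step 1: Weighted identities}
Define
\[
F_j:=v^pW^{j/2}\beta^{n-j}\,b\quad(0\le j\le n),\qquad F_*:=v^p\beta^{n-2}Mb+F_0+F_2 .
\]
The field $F_j$ is a scalar multiple of the flux $v^2\nabla(1/v)$, and the first term of $F_*$ is a combination of the fluxes $v^2\nabla b_i$. All these fields are in $C^1(\overline\Omega)$, because $u>0$, $v\in C^3(\overline\Omega)$, and the map $b\mapsto|b|^ib$ is $C^1$ for $i\ge0$. In the rest of this step we work where $\beta>0$.

We have $\nabla\log(v^pW^{j/2})=\frac j2A+\frac{n-j}2b$ and $b\cdot\nabla\log\beta=\mu$. Together with \eqref{eq:rel}, this gives
\begin{equation}\label{eq:Fj}
\nabla\cdot F_j=v^pW^{j/2}\beta^{n-j}\Bigl[\frac j2\,A\cdot b+(n-j)(h-q)+1-s\Bigr].
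\end{equation}
Next, write $v^p\beta^{n-2}Mb=\sum_i(v^{p-2}\beta^{n-2}b_i)\,v^2\nabla b_i$. The second identity in \eqref{eq:two} yields
\[
\nabla\cdot(v^p\beta^{n-2}Mb)=v^p\beta^{n-2}\Bigl[W(\beta^2-A\cdot b)+|M|^2+(n-2)|Me|^2+(p-2)\beta^2\mu\Bigr].
\]
When we add \eqref{eq:Fj} for $j=0$ and $j=2$, the terms containing $A$ cancel:
\begin{equation}\label{eq:Fstar}
\begin{aligned}
\frac{\nabla\cdot F_*}{v^p\beta^{n-2}}={}&|M|^2+(n-2)|Me|^2+(p-2)\beta^2\mu+W\beta^2\\
&+\bigl(n\beta^2+(n-2)W\bigr)(h-q)+s-s^2 .
\end{aligned}
\end{equation}
In an orthonormal basis whose first vector is $e$, the Cauchy--Schwarz inequality for the remaining diagonal entries of $M$ gives
\[
|M|^2\ge\mu^2+\frac{(\tr M-\mu)^2}{n-1}\ge\mu^2+\frac{h^2}{n-1}-|h| .
\]
We insert this bound in \eqref{eq:Fstar}, together with $|Me|^2=\mu^2+\omega^2$ and $\mu=h-s$. The terms that are linear in $h$ and those that do not contain $h$ are simplified by the elementary identities
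\begin{align*}
2(n-1)s-(p-2)\beta^2-\bigl(n\beta^2+(n-2)W\bigr)&=nq,\\
(n-2)s^2-(p-2)\beta^2s+W\beta^2-\bigl(n\beta^2+(n-2)W\bigr)q&=0 .
\end{align*}
Dropping the positive term $s$, we arrive at
\begin{equation}\label{in:Fstar}
\nabla\cdot F_*\ge v^p\beta^{n-2}\bigl[c_nh^2-nqh+(n-2)\omega^2-|h|\bigr],\qquad c_n:=n-1+\frac1{n-1}.
\end{equation}

\subsection{Step 2: Pointwise estimate}
We choose a number $\psi$ and a polynomial $\Theta(\xi)=\sum_{j=0}^n\theta_j\xi^j$ as follows:
\begin{equation}\label{def:choice}
\begin{aligned}
n=3:&\qquad\psi=6,\qquad\Theta(\xi)=9+4\xi^2+\tfrac4{15}\xi^3,\\
n=4:&\qquad\psi=3,\qquad\Theta(\xi)=\tfrac72+\tfrac65\xi^2+\xi^3+\tfrac1{20}\xi^4 .
\end{aligned}
\end{equation}
The vector field announced above is
\[
F:=\psi F_*-\sum_{j=0}^n\theta_jF_j .
\]
To compute its divergence, we introduce the polynomials
\begin{equation}\label{def:SRU}
S:=\Theta-\frac1n\,\xi\Theta',\qquad R:=\chi\xi^n+\frac12\,\xi\Theta',\qquad U:=S+\psi\Bigl(\xi^2+\frac12\Bigr),
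\end{equation}
and
\begin{equation}\label{def:Gamma}
\Gamma_+:=(\xi^2+1)\Theta+n\Bigl(\xi^2+\frac12\Bigr)S,\qquad\Gamma_-:=\frac{R^2}{4\xi^n}+\frac{n^2U^2}{4c_n\psi}.
\end{equation}
We show in Appendix \ref{sec:app} that there are $\chi_4>2$ and $\delta\in(0,1)$ such that, for $n\in\{3,4\}$ and $0<\chi\le\chi_n$,
\begin{equation}\label{in:poly}
\Gamma_+(\xi)-\frac{\Gamma_-(\xi)}{1-\delta}\ge\delta\,(1+\xi^2)^{p+1}\qquad\text{for all }\xi>0 .
\end{equation}
This is the only place where the restriction on $\chi$ is needed.

Consider a point where $\beta>0$, and evaluate all the polynomials at $\xi:=\sqrt W/\beta$. Then
\[
W^{j/2}\beta^{n-j}=\beta^n\xi^j,\qquad q=\beta^2\bigl(\xi^2+\tfrac12\bigr),\qquad s=\beta^2(\xi^2+1),
\]
and \eqref{eq:Fj} gives
\[
\sum_{j=0}^n\theta_j\nabla\cdot F_j=v^p\beta^n\Bigl[\frac12\,\xi\Theta'\,A\cdot b+nS\,(h-q)+\Theta\,(1-s)\Bigr].
\]
Combining this with \eqref{in:Fstar} and with $u^p=v^p\beta^n\xi^n$, we obtain
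\begin{align*}
\frac{\mathcal D+\nabla\cdot F}{v^p}\ge{}&\underbrace{\beta^n\bigl(\xi^n|A|^2-R\,A\cdot b\bigr)}_{B_1}
+\underbrace{c_n\psi\,\beta^{n-2}h^2-n\beta^nUh}_{B_2}+\beta^{n+2}\Gamma_+\\
&+(n-2)\psi\,\beta^{n-2}\omega^2-\underbrace{\bigl(\psi\beta^{n-2}|h|+\beta^n\Theta\bigr)}_{B_3}.
\end{align*}
The three marked terms are estimated one at a time.

\smallskip
\noindent\underline{\emph{Term $B_1$}:} We keep a fraction $\delta$ of the quadratic part and minimize the rest over $A\in\R^n$. This gives
\[
B_1\ge\delta\,W^p|A|^2-\frac{\beta^{n+2}}{1-\delta}\,\frac{R^2}{4\xi^n}.
\]

\noindent\underline{\emph{Term $B_2$}:} In the same way, minimizing over $h\in\R$,
\[
B_2\ge\delta c_n\psi\,\beta^{n-2}h^2-\frac{\beta^{n+2}}{1-\delta}\,\frac{n^2U^2}{4c_n\psi}.
\]

\noindent\underline{\emph{Term $B_3$}:} This term is of lower order. Since $\beta^n\Theta(\xi)\le\Theta(1)s^p$ and $\beta^{n-2}\le s^{p-1}$, Young's inequality gives
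\[
B_3\le\frac\delta2c_n\psi\,\beta^{n-2}h^2+C(s^{p-1}+s^p)\le\frac\delta2c_n\psi\,\beta^{n-2}h^2+\frac\delta2s^{p+1}+C .
\]

\smallskip
By \eqref{in:poly} and $\beta^{n+2}(1+\xi^2)^{p+1}=s^{p+1}$, these bounds add up to
\[
\frac{\mathcal D+\nabla\cdot F}{v^p}\ge\delta W^p|A|^2+\frac\delta2c_n\psi\,\beta^{n-2}h^2+(n-2)\psi\,\beta^{n-2}\omega^2+\frac\delta2s^{p+1}-C .
\]
Now $|Me|^2\le2h^2+2s^2+\omega^2$, while $\beta^{n-2}s^2$ and $\beta^{n+2}$ are both at most $s^{p+1}$. Hence there is an absolute constant $\delta_1\in(0,1)$ such that
\begin{equation}\label{in:pointwise}
\mathcal D+\nabla\cdot F\ge\delta_1\mathcal N-Cv^p,\qquad\mathcal N:=u^p|A|^2+v^p\beta^{n+2}+v^p\beta^{n-2}|Me|^2 .
\end{equation}

At the points where $\beta=0$, we define $\beta^{n-2}|Me|^2:=0$. There, the divergences of $F_*$ and of $F_j$, $j<n$, vanish, and $\nabla\cdot F_n=u^p\tr M=u^p(1-W)$. Thus
\[
\mathcal D+\nabla\cdot F=u^p|A|^2+\theta_nv^pW^p(W-1)\ge\mathcal N-\theta_nv^p .
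\]
We conclude that \eqref{in:pointwise} holds in all of $\Omega$.

\subsection{Step 3: Estimate of the critical norm}
By Lemma \ref{lem:rev}, we have $F\cdot\nu\le\psi\kappa\,v^p\beta^n$ on $\partial\Omega$. The trace inequality in $W^{1,1}(\Omega)$ and Young's inequality give
\[
\int_{\partial\Omega}F\cdot\nu\le C\int_\Omega v^p\bigl(\beta^n+\beta^{n+1}+\beta^{n-1}|Me|\bigr)\le\frac{\delta_1}2\int_\Omega\mathcal N+C\int_\Omega v^p .
\]
Testing the equation for $v$ with $v^{p-1}$ shows that $\|v\|_p\le\|u\|_p$. Hence, integrating \eqref{in:pointwise},
\begin{equation}\label{in:intD}
\int_\Omega\mathcal D\ge\frac{\delta_1}2\int_\Omega\bigl(u^p|A|^2+v^p\beta^{n+2}\bigr)-C\int_\Omega u^p .
\end{equation}
For every $r>1$ and $\varepsilon>0$, interpolation of $L^r$ between $L^1$ and $L^{rn/(n-2)}$, followed by Sobolev's and Young's inequalities, gives
\begin{equation}\label{in:interp}
\int_\Omega u^r\le\varepsilon\int_\Omega|\nabla u^{r/2}|^2+C_{r,\varepsilon}\,m^r .
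\end{equation}
We use this with $r=p$, noting that $u^p|A|^2=\frac4{p^2}|\nabla u^{p/2}|^2$. From \eqref{eq:Lp}, \eqref{in:intD} and the lower bound in \eqref{in:lower}, we deduce that
\begin{equation}\label{in:ODE}
\frac{\mathrm d}{\mathrm dt}\|u\|_p^p+\|u\|_p^p+\delta_2\,m^p\,\|\beta\|_{n+2}^{n+2}\le Cm^p,
\end{equation}
with $\delta_2>0$ depending only on $\Omega$. Fix $t_0\in[0,T)$ and set $K(t_0):=1+m^{-p}\|u(t_0)\|_p^p$. Integrating \eqref{in:ODE}, we get
\begin{equation}\label{in:crit}
\|u(t)\|_p^p\le\ee^{-(t-t_0)}\|u(t_0)\|_p^p+Cm^p,\qquad\int_t^{t'}\|\beta(\tau)\|_{n+2}^{n+2}\dd\tau\le C\,K(t_0),
\end{equation}
whenever $t_0\le t\le t'<T$ and $t'-t\le1$.

\subsection{Step 4: Conclusion}
The second bound in \eqref{in:crit} places the drift in a scale-invariant Lebesgue space, and this suffices for regularity. Recall that $k=n+1$, and set $w:=u^{k/2}$ and $Y:=\|w\|_2^2=\|u\|_k^k$. Identity \eqref{eq:Lp} holds with $k$ in place of $p$. By Young's, H\"older's and the Gagliardo--Nirenberg inequalities,
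\begin{align*}
Y'+\|\nabla w\|_2^2&\le C\int_\Omega w^2\beta^2\le C\|\beta\|_{n+2}^2\,\|w\|_{\frac{2(n+2)}n}^2\\
&\le C\|\beta\|_{n+2}^2\,\|w\|_{H^1}^{\frac{2n}{n+2}}\,\|w\|_2^{\frac4{n+2}}
\le\frac12\|\nabla w\|_2^2+\gamma(t)\,Y,
\end{align*}
where $\gamma:=\frac12+C\|\beta\|_{n+2}^{n+2}$. By \eqref{in:crit}, there is $L=C\,K(t_0)$ such that
\[
\int_\tau^t\gamma\le L\,(t-\tau+1),\qquad t_0\le\tau\le t<T .
\]
On the other hand, \eqref{in:interp} gives $\frac12\|\nabla w\|_2^2\ge(L+1)Y-C_Lm^k$, with $C_L$ depending only on $L$ and $\Omega$. Thus $Y'\le(\gamma-L-1)Y+C_Lm^k$. Since $\int_\tau^t(\gamma-L-1)\le L-(t-\tau)$, Gr\"onwall's lemma yields
\begin{equation}\label{in:Lk}
\|u(t)\|_k^k\le\ee^L\bigl(\ee^{-(t-t_0)}\|u(t_0)\|_k^k+C_Lm^k\bigr),\qquad t_0\le t<T .
\end{equation}
As $k>n$, elliptic regularity gives $\|\nabla v\|_\infty\le C\|u\|_k$. Hence, by \eqref{in:lower},
\begin{equation}\label{in:flux}
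\|u\nabla\log v\|_k\le\frac Cm\,\|u\|_k^2 .
\end{equation}

Take $t_0=0$. Then \eqref{in:Lk}, \eqref{in:flux} and \eqref{in:duhamel} show that $\|u(t)\|_\infty$ is bounded on $[0,T)$. In particular $T=\infty$.

Finally, by the first bound in \eqref{in:crit}, we can choose $t_0$ so large that $K(t_0)\le C$. With this choice $L$ is bounded in terms of $\Omega$ only, and \eqref{in:Lk} gives $\limsup_{t\to\infty}\|u(t)\|_k\le Cm$. Inserting this in \eqref{in:flux} and \eqref{in:duhamel}, we obtain \eqref{in:absorb}.
\qed

\appendix
\section{Proof of the polynomial inequality}\label{sec:app}
We prove \eqref{in:poly}. For the choices \eqref{def:choice}, the functions $\Gamma_\pm$ in \eqref{def:Gamma} are polynomials of degree at most $n+2$, because $\xi^2$ divides $R$. The polynomial $\Gamma_+$ does not depend on $\chi$. Since $\Theta'\ge0$ on $[0,\infty)$, the value $\Gamma_-(\xi)$ is non-decreasing in $\chi>0$. So it is enough to treat $\chi=\chi_n$.

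We will show that $\Gamma_+-\Gamma_-$ has degree $n+2$ and is positive on $[0,\infty)$. Then $(\Gamma_+-\Gamma_-)/(1+\xi^2)^{p+1}$ has a positive lower bound, while $\Gamma_-/(1+\xi^2)^{p+1}$ is bounded. This implies \eqref{in:poly} for $\delta$ small enough.

\smallskip
\noindent\underline{\emph{Case $n=3$}:} Here $c_3=5/2$ and $\psi=6$. For $\chi=18/5$, definitions \eqref{def:SRU} and \eqref{def:Gamma} give
\[
S=9+\tfrac43\xi^2,\qquad R=4\xi^2+4\xi^3,\qquad U=12+\tfrac{22}3\xi^2,
\]
and
\begin{align*}
\Gamma_+&=\tfrac{45}2+42\xi^2+\tfrac4{15}\xi^3+8\xi^4+\tfrac4{15}\xi^5,\\
\Gamma_-&=4\xi(1+\xi)^2+\tfrac3{20}U^2=\tfrac{108}5+4\xi+\tfrac{172}5\xi^2+4\xi^3+\tfrac{121}{15}\xi^4 .
\end{align*}
Therefore
\begin{align*}
270\,(\Gamma_+-\Gamma_-)&=72\xi^5-18\xi^4-1008\xi^3+2052\xi^2-1080\xi+243\\
&=(8\xi+35)(3\xi^2-7\xi+2)^2\\
&\quad+\xi^2(3\xi^2-26\xi+60)+(81\xi^2-132\xi+103).
\end{align*}
The two quadratic polynomials in the last line have discriminants $-44$ and $-15948$. Hence the sum is positive for $\xi\ge0$.

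\smallskip
\noindent\underline{\emph{Case $n=4$}:} Here $c_4=10/3$ and $\psi=3$. Let first $\chi=2$. Then
\[
S=\tfrac72+\tfrac35\xi^2+\tfrac14\xi^3,\qquad R=\xi^2\bigl(\tfrac65+\tfrac32\xi+\tfrac{21}{10}\xi^2\bigr),\qquad U=5+\tfrac{18}5\xi^2+\tfrac14\xi^3,
\]
and $\Gamma_-=R^2/(4\xi^4)+\frac25U^2$. Expanding,
\begin{align*}
2000\,\Gamma_+&=21000+39800\xi^2+3000\xi^3+7300\xi^4+4000\xi^5+100\xi^6,\\
2000\,\Gamma_-&=20720+1800\xi+32445\xi^2+5150\xi^3+12573\xi^4+1440\xi^5+50\xi^6 .
\end{align*}
Therefore
\begin{align*}
2000\,(\Gamma_+-\Gamma_-)&=50\xi^6+2560\xi^5-5273\xi^4-2150\xi^3+7355\xi^2-1800\xi+280\\
&=(2\xi^2+108\xi+130)(5\xi^2-8\xi+1)^2\\
&\quad+\xi(20\xi^2+9\xi+288)(\xi-1)^2+(28\xi^2-116\xi+150).
\end{align*}
The last quadratic polynomial has discriminant $-3344$, so the sum is positive for $\xi\ge0$. The coefficients of $\Gamma_+-\Gamma_-$ depend continuously on $\chi$, and its leading coefficient does not depend on $\chi$. Positivity on $[0,\infty)$ therefore persists for some $\chi_4>2$. This proves \eqref{in:poly}.

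\end{document}
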